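# Equilibrium Computation in Two-Player Games with One Hidden Bit

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much imperfect information it takes to make a two-player extensive-form game hard to solve. With none, backward induction finds an equilibrium. We prove that one bit is enough: finding a Nash equilibrium is PPAD-complete in game trees where every move is public except for an initial coin flip, which one player observes. This holds even if the other player moves at most once, all chance moves are fair coins, and all payoffs are 0 or 1. It also holds for sequential, quasi-perfect, extensive-form perfect, and proper equilibria. With three types, we obtain PPAD-completeness for ordinary multi-stage signaling games. The obstacle is that a subtree depends on the rest of the game through a single number, the belief, whereas the fixed-point problems normally used for hardness have at least two dimensions. We overcome it by reducing End-of-Line to a chain of algebraic cancellations, which the equilibrium conditions unfold into a sequence of plane curves.

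## Introduction

A central task of computational game theory is to tell which games can be solved efficiently. For two players in normal form, finding a Nash Equilibrium (NE) is PPAD-complete (Chen, Deng, and Teng 2009). It is thus as hard as finding a second endpoint in an exponentially large graph made of paths (Papadimitriou 1994).

In extensive form the problem remains in PPAD (Koller, Megiddo, and von Stengel 1996), and the main refinements cost no more. This is known for sequential and quasi-perfect equilibria (Miltersen and Sørensen 2010), for Extensive-Form Perfect Equilibria, or EFPEs (Farina and Gatti 2017), and for normal-form proper equilibria (Zhang et al. 2026). In all these results, however, hardness is inherited from the normal form: one player secretly selects one of many actions. Hardness for Bayesian games likewise uses a growing number of types (Rubinstein 2018).

Such reductions say nothing about the games in which refinements are most used. In models of signaling, bargaining, and reputation, actions are public and a player has one of a few types (Kreps and Wilson 1982; Fudenberg and Tirole 1991). There are reasons to expect these games to be easy. One type means perfect information, where backward induction applies (Kuhn 1953). With a constant number of states, even a sender-optimal equilibrium of one-shot cheap talk can be found in polynomial time (Babichenko et al. 2023). So can an optimal extensive-form correlated equilibrium when the number of private states is bounded (Zhang et al. 2022). To our knowledge, the complexity of finding an NE was open for every constant number of types above one.

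We show that the problem is PPAD-complete as soon as one bit is hidden from one player. In our games, some public actions are chosen by the informed player in one state and drawn at random in the other. If the same party must move in every state, three states suffice. The table shows the complexity of finding an NE, with new results marked (∗).

| Hidden states | Zero-sum | General-sum | General-sum, signaling |
|---|---|---|---|
| 1 | FP | FP | FP |
| 2 | FP | PPAD-complete (∗) | open |
| any fixed $k\ge3$ | FP | PPAD-complete (∗) | PPAD-complete (∗) |

The proof rests on two results that may be useful elsewhere. The first is that a game with one hidden bit can run any program of a certain kind on three real registers. The closest earlier work simulates circuits of constant width in tree polymatrix games with twenty actions (Deligkas, Fearnley, and Savani 2020; see also Elkind, Goldberg, and Goldberg 2006). That construction carries a two-dimensional fixed-point problem along the tree, while our programs have only one free parameter.

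The second result makes up for the missing dimension. We reduce End-of-Line to a chain of applications of the laws $m(A,B,B)=A=m(B,B,A)$ of Mal'tsev (1954). Our correction terms are modeled on those of commutator theory (Freese and McKenzie 1987), and we count with balanced formulas as Buss (1987) does. Brakensiek et al. (2025) showed that nested Mal'tsev terms can imitate cancellation in groups. Here the terms must also have depth logarithmic in the number of objects counted. Proofs not given in the text are in the Appendix.

## Preliminaries

**Definition 1.** A two-player game has *$k$ hidden states* if chance first selects $\theta\in\{0,\dots,k-1\}$, and each outcome is followed by a copy of one *public tree*, subject to these conditions.

- A public node that belongs to player 2 in one copy does so in all copies, and these copies form an information set.
- Every other nonterminal node belongs, in each copy, to player 1 or to chance. The information sets of player 1 are singletons.

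Payoffs may depend on $\theta$. The game has *one hidden bit* if $k=2$. It is a *signaling game* if the owners of nodes and the chance probabilities do not depend on $\theta$.

Thus player 1 sees everything, and player 2 sees everything except $\theta$.

In our constructions, no player moves after player 2 has moved. Fix a behavioral profile. The *weight* $r_\theta$ of a public node is the probability that the state is $\theta$ and the node is reached. Its *value* is the vector of continuation payoffs of player 1 in the different states. We write $\rho=r_0/r_1$, and $(x,y)$ for the values in states 0 and 1. We use only two properties of an NE.

- **(O1)** If player 1 moves at a node in state $\theta$ and $r_\theta>0$, then every child chosen with positive probability has the largest value in state $\theta$.
- **(O2)** Player 2 only plays actions that maximize the sum of her payoffs over the states, weighted by the $r_\theta$.

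**Definition 2.** An instance of *End-of-Line* is a directed graph on $V=\{0,\dots,2^n-1\}$, given by successor and predecessor circuits. In-degrees and out-degrees are at most one, and vertex 0 has an outgoing edge but no incoming edge. A *solution* is another vertex whose in-degree and out-degree differ.

This problem is PPAD-complete. All distances below are in the maximum norm.

## Games and Register Programs

A *staircase* with thresholds $c_1<\dots<c_k$ and points $P_0,\dots,P_k$ is a set-valued map on the reals. Its value is $P_0$ below $c_1$, $P_i$ between $c_i$ and $c_{i+1}$, and $P_k$ above $c_k$. At $c_i$ it is any point of the segment $[P_{i-1},P_i]$.

Let $Z\subset\mathbb R^2$ be the polygonal line
$$(-\infty,-1),\ (\tfrac12,-1),\ (\tfrac12,0),\ (-\tfrac12,0),\ (-\tfrac12,1),\ (+\infty,1).$$

**Definition 3.** A *program* consists of a positive integer $T$ and $m$ instructions with rational parameters. They act on a point $p=(x,y)$ and a real $z$, and are of four kinds.

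- *Shear:* add $\varphi(x)$ to $y$, or $\varphi(y)$ to $x$. Here $\varphi$ is continuous, piecewise linear, and constant on its two unbounded pieces.
- *Read$(\tau,\mu)$*, with $0<\mu\le1$: add to $z$ the number $\mu$ if $x<\tau$, $-\mu$ if $x>\tau$, and any number in $[-\mu,\mu]$ if $x=\tau$.
- *Write:* add to $p$ a value at $z$ of a given staircase with thresholds in $[-3,3]$.
- *Branch$(u,\eta)$*, with $0<u\le1$ and $\eta>0$: choose $\zeta$ with $(z/u,\zeta)\in Z$, and add $\eta\zeta(1,1)$ to $p$.

A *run with drift $\beta$* is a sequence $(p_i,z_i)$, $0\le i\le m$, that follows the instructions, except that each shear may also change $z$ by at most $\beta$. It must end with $z_m=0$. It must start at $p_0=(x_0,0)$ with $x_0\in[0,T]$, where $x_0=0$ if $z_0<0$ and $x_0=T$ if $z_0>0$.

**Theorem 1.** *Given a program and a rational $\beta\in(0,1)$, one can build in polynomial time a game with one hidden bit such that every NE yields a run with drift $\beta$.*

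*Proof.* We build the public tree from the bottom up and call its subtrees *gadgets*. Doubling the payoffs of player 1 in one state throughout a gadget does not affect (O1) or (O2) inside it. When we do so, the value of the gadget means its value before the doubling.

**Sums and staircases.** The gadget $G+G'$ is a fair coin leading to $G$ and $G'$, with all payoffs of player 1 doubled. Both children inherit the ratio $\rho$, and their values add.

Next, let player 2 choose between rejecting, which pays everybody 0, and accepting. Accepting pays her 1 in state 0 and $-c$ in state 1, and pays player 1 the vector $P$. By (O2), the value is 0 if $\rho<c$, $P$ if $\rho>c$, and a point of $[0,P]$ if $\rho=c$. Summing such gadgets and a constant leaf realizes any staircase in $\rho$ with positive thresholds.

**Forks.** Let $G$ be a gadget, and let $\Omega$ exceed all its payoffs in absolute value. Let $S$ be a staircase gadget with thresholds $c_1,\dots,c_k\in[\frac12,\frac32]$, whose points have first coordinates decreasing from $\Omega$ to $-\Omega$. A *fork* is a node with children $G$ and $S$. Player 1 chooses in state 0, a fair coin chooses in state 1, and the payoffs of player 1 in state 1 are doubled.

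Suppose the fork has positive weights and $\rho>\frac34$. If player 1 chooses $S$ with probability $q$, then $\rho_S=2q\rho$ and $\rho_G=2(1-q)\rho$.

- If $\rho_S<c_1$, then $x_S=\Omega>x_G$. Hence $q=1$ and $\rho_S>\frac32$, a contradiction.
- If $\rho_S>c_k$, then $q>0$ although $x_S=-\Omega<x_G$, again a contradiction.

So $\rho_S\in[c_1,c_k]$ and $0<q<1$. Both children have positive weights, and
$$x=x_G=x_S,\qquad y=y_G+y_S,\qquad \rho=\tfrac12(\rho_G+\rho_S).\tag{1}$$

**Instructions.** Fix a small $\gamma>0$. Let $\gamma_i=\gamma2^{-f_i}$, where $f_i$ is the number of shears and reads among the first $i$ instructions. We define gadgets $G_0,\dots,G_m$. The run consists of their values $p_i$ and the numbers $z_i=(\rho_i-1)/\gamma_i$.

The gadget $G_0$ is the staircase with threshold 1 and points $(0,0),(T,0)$. This gives the initial condition. We obtain $G_i$ from $G_{i-1}$ as follows, always taking $\Omega$ beyond the breakpoints involved.

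- For a write, add the given staircase, with each threshold $c$ replaced by $1+\gamma_ic$.
- For Read$(\tau,\mu)$, use a fork whose staircase has points $(\Omega,0),(\tau,0),(-\Omega,0)$ and thresholds $1\pm\mu\gamma_{i-1}$. By (1), $p_i=p_{i-1}$ and $z_i=z_{i-1}+(\rho_S-1)/\gamma_{i-1}$, as required.
- For a shear of $y$, use a fork whose staircase traces the graph of $\varphi$ from $\Omega$ to $-\Omega$, with thresholds within $\beta\gamma_{i-1}/2$ of 1. By (1), the shear is exact and the drift is at most $\beta/2$.
- For a shear of $x$, do the same with the states exchanged. The last equation of (1) then holds for the reciprocal ratios. If $|z_i|\le m$, expanding around 1 bounds the drift by $\beta/2+O(\gamma m^2)$.
- For Branch$(u,\eta)$, add the following gadget. Take the staircase $G$ with threshold 1 and points $-\eta(1,1),\eta(1,1)$. Put it below a fork whose staircase has points $(\Omega,0),(0,0),(-\Omega,0)$ and thresholds $1\pm u\gamma_i$.

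The last gadget has value $\eta\zeta(1,1)$ for some $\zeta\in[-1,1]$, and (1) gives $z_i=z'+z''$ with $z'=(\rho_G-1)/(2\gamma_i)$. Here $\zeta=-1$ if $z'<0$ and $\zeta=1$ if $z'>0$. Also, $z''\in[-u/2,u/2]$ equals $u/2$ if $\zeta<0$ and $-u/2$ if $\zeta>0$. Hence $(z_i/u,\zeta)\in Z$.

**The whole game.** Take $G_m$ as the public tree, with a uniform state, so that $z_m=0$. Let $\gamma$ be a small constant times $\beta/m^2$. Going down the tree, each instruction changes $z$ by at most 1. By induction, all $G_i$ have positive weights and $|z_i|\le m$, so (1) applies at every fork. Each instruction adds polynomially many nodes and polynomially many bits to the payoffs. ∎

Programs can read any efficiently computable function of $p$, to limited precision, without disturbing $p$. The proof combines stack simulation by piecewise linear maps (Moore 1990), uncomputation (Bennett 1973), and averaging over shifted grids (Daskalakis, Goldberg, and Papadimitriou 2009).

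**Lemma 1.** *Let $1/\epsilon\ge2$ be an integer, let $\delta,u\in(0,1]$ be rational, and let $F:\mathbb Q^2\to[-2,2]$ be computable in polynomial time. For fixed $\epsilon$, one can construct in polynomial time a list $\mathrm{Eval}(F,u)$ of shears and reads with the following effect.*

*It leaves $p$ unchanged and, apart from drift, adds $uf$ to $z$, where $|f|\le2$. If $p\in[-1,T+1]\times[-1,1]$, then $f$ is within $O(\epsilon)$ of the interval spanned by the values of $F$ at distance at most $\epsilon\delta$ from $p$.*

## Cancellation Chains

This section does not involve games. Fix an instance of End-of-Line.

**Definition 4.** The *terms* of level 0 are the constants $\mathbf0$ and $\mathbf1$. If $A,B,C$ are terms of level less than $j$, then $m_j(A,B,C)$ and $e_j(A)$ are terms of level $j$. For $j\ge1$, a term $\Phi$ of level at most $j$ has a *label* and *arguments* at level $j$:

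| $\Phi$ | label | arguments |
|---|---|---|
| $m_j(A,B,C)$ | $0$ | $\Phi_{-1}=A,\ \Phi_0=B,\ \Phi_1=C$ |
| $e_j(A)$ | $1$ | $\Phi_1=A$ |
| of level less than $j$ | $-1$ | $\Phi_{-1}=\Phi$ |

Two constants are *adjacent* if they are equal. Two terms of level at most $j$ are adjacent if they have the same label and their corresponding arguments are adjacent, or if they form one of the pairs
$$\{m_j(A,B,B),\,A\},\qquad\{m_j(B,B,A),\,e_j(A)\}.$$

A *chain* is a sequence of terms in which every step either joins adjacent terms or is marked with a solution of the instance. We write $A\sim B$ *within level $r$* when we have constructed a chain from $A$ to $B$ whose terms have level at most $r$. For example,
$$m_j(A,B,B)\sim A,\qquad m_j(B,B,A)\sim A\tag{2}$$
within level $j$. The second chain passes through $e_j(A)$ and $m_j(A,A,A)$.

For $\ell\le r$, an *$(\ell,r)$-context* $C[\cdot]$ is a term with holes, such that filling all holes with a term of level at most $\ell$ gives a term of level at most $r$. Filling preserves adjacency. So a chain within level $\ell$ can be carried out inside such a context.

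For $0\le t\le2^n$, let $O_t$ be the set of vertices below $t$ that have an outgoing edge. Let $I_t$ consist of their successors and vertex 0. The symmetric difference of $I_{2^n}$ and $O_{2^n}$ is the set of solutions.

We use the instance twice. Its first use produces an exclusive-or gate, which the laws (2) alone cannot provide: they hold for $A-B+C$ over the integers, where every term is affine.

**Lemma 2.** *Let $d=6n+6$. For every $\ell$ there is an expression $X^\ell(a,b;x,y)$ in the symbols $m_{\ell+1},\dots,m_{\ell+d}$ with the following property. For all terms $c_0,c_1$ of level at most $\ell$ and all bits $i,i'$,*
$$X^\ell(c_0,c_1;c_i,c_{i'})\sim c_{i\oplus i'}\quad\text{within level }\ell+d.$$

*Proof.* Write $a=c_0$ and $b=c_1$. We construct a NAND gate $g(x,y)$ that uses $2n+2$ levels: for $x,y\in\{a,b\}$, we will have $g(a,y)\sim b$, $g(x,a)\sim b$, and $g(b,b)\sim a$. The usual formula $g\big(g(x,g(x,y)),\,g(y,g(x,y))\big)$, placed on three blocks of levels, then gives $X^\ell$.

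**Sums.** A *sum* is a complete binary tree of gates $m_j(\cdot,a,\cdot)$, $\ell<j\le\ell+n$, with leaves indexed by $V$. By (2), if all leaves but one are $a$, the sum is joined by a chain to the remaining leaf.

Let $Q_t(y)=m_{\ell+n+1}(\Sigma,\Sigma',a)$. Here the sum $\Sigma$ has $y$ at the leaves in $I_t$, the sum $\Sigma'$ has $y$ at the leaves in $O_t$, and all other leaves are $a$. Put $W_t=Q_t(b)$. Then $W_0\sim b$.

Also $W_{2^n}\sim a$. Indeed, turn $\Sigma$ into $\Sigma'$ one leaf at a time and apply (2). A leaf changes only if it is a solution, and we mark the step with it.

**One edge.** If $(t,v)$ is an edge, obtain $P_t(x,y)$ from $Q_t(y)$ by putting $x$ at leaf $v$ of $\Sigma$ and at leaf $t$ of $\Sigma'$. Both leaves held $a$. If $t$ has no outgoing edge, let $P_t(x,y)=Q_t(y)$. In both cases,
$$P_t(a,y)=Q_t(y),\quad P_t(b,b)=W_{t+1},\quad P_t(x,a)\sim a,\quad Q_t(a)\sim a.$$
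When the edge exists, the third chain passes through $m_{\ell+n+1}(x,x,a)$. Define
$$g_{t,t+1}(x,y)=m_{\ell+n+2}\big(W_t,\,Q_t(y),\,P_t(x,y)\big).$$
By (2), $g_{t,t+1}\sim W_t$ if $x=a$ or $y=a$, and $g_{t,t+1}(b,b)\sim W_{t+1}$.

**All edges.** For a dyadic interval $[i,k]$ of length $2^s$ with midpoint $j$, define
$$g_{i,k}=m_{\ell+n+2+s}(g_{i,j},\,W_j,\,g_{j,k}).$$
By induction, if $x=a$ or $y=a$, this is joined to $m(W_i,W_j,W_j)$, hence to $W_i$. At $(b,b)$ it is joined to $m(W_j,W_j,W_k)$, hence to $W_k$. Take $g=g_{0,2^n}$. ∎

The second use of the instance is a parity argument. Let $S\subseteq V$, and let $\alpha$ be a node of height $k$ in the complete binary tree with leaves $V$. Define $U^\ell_{\alpha,S}(a,b)$ as follows. If $\alpha$ is a leaf, it is $b$ when $\alpha\in S$ and $a$ otherwise. If $\alpha$ has children $\alpha0$ and $\alpha1$, then
$$U^\ell_{\alpha,S}(a,b)=X^{\ell+(k-1)d}\big(a,b;\,U^\ell_{\alpha0,S}(a,b),\,U^\ell_{\alpha1,S}(a,b)\big).$$
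This expression uses levels in $(\ell,\ell+kd]$. It selects $a$ or $b$ according to the parity of $S$ below $\alpha$. We put $D=nd$, and omit $S$ when it is fixed.

**Lemma 3.** *Let $\alpha$ have height $k$, let $a,b$ have level at most $\ell$, and let $C$ be an $(\ell+kd,r)$-context. Then*
$$C[U^\ell_\alpha(a,b)]\sim U^r_\alpha(C[a],C[b])\quad\text{within level }r+2kD.$$

*Proof.* For $k=0$ the two terms are equal. Let $k\ge1$, and let $\alpha',\alpha''$ be the children of $\alpha$, in either order. We first show that, for every $(\ell+kd,s)$-context $C$,
$$C[U^\ell_\alpha(a,b)]\sim U^{s+D}_{\alpha''}\Big(U^s_{\alpha'}(C[a],C[b]),\ U^s_{\alpha'}(C[b],C[a])\Big)\tag{3}$$
within level $s+(2k-1)D$.

Write $X(x,y)$ for the top gate of $U^\ell_\alpha(a,b)$, with the input from $\alpha'$ listed first. Apply the induction hypothesis for $\alpha'$ to the context $C[X(\cdot,U^\ell_{\alpha''}(a,b))]$. It leads from the left side of (3) to $C'[U^\ell_{\alpha''}(a,b)]$, where
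$$C'[\cdot]=U^s_{\alpha'}\big(C[X(a,\cdot)],\,C[X(b,\cdot)]\big).$$
This is an $(\ell+(k-1)d,\,s+D)$-context. The induction hypothesis for $\alpha''$ now leads to $U^{s+D}_{\alpha''}(C'[a],C'[b])$. Evaluating the four gates $X$ by Lemma 2 gives (3).

To finish, take $s=r+D$ and apply (3) twice: once as stated, and once to $U^r_\alpha(C[a],C[b])$ in the context that is just a hole. The two right sides coincide. ∎

**Lemma 4.** *Let $S$ and $S'$ differ in exactly one leaf, which lies below a node $\alpha$ of height $k$. If $a,b$ have level at most $\ell$, then $U^\ell_{\alpha,S}(a,b)\sim U^\ell_{\alpha,S'}(b,a)$ within level $\ell+2kD$.*

*Proof.* For $k=0$ the terms are equal. Otherwise, let $\alpha''$ be the child above that leaf. Apply (3) to both terms, with the trivial context and $s=\ell+D$. Since $U_{\alpha'}$ is the same for $S$ and $S'$, we reach $U^{s+D}_{\alpha'',S}(E,F)$ and $U^{s+D}_{\alpha'',S'}(F,E)$ for the same terms $E,F$. Induction joins these. ∎

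**Theorem 2.** *There are $h=O(n^3)$, $T=2^{O(n^2)}$, and terms $\Phi^0,\dots,\Phi^T$ of level at most $h$, with the following properties. The first ten terms are $\mathbf0$ and the last ten are $\mathbf1$. Moreover, one can compute in polynomial time:*

1. *from $t$ and indices $\zeta_h,\dots,\zeta_{j+1}$, the label at level $j$ of the corresponding iterated argument of $\Phi^t$ (for $j=0$, the constant);*
2. *from $t$, a vertex that is a solution whenever $\Phi^t$ and $\Phi^{t+1}$ are not adjacent.*

*Proof.* Write $U_S$ for $U^0_{\alpha,S}$ at the root, and let $S_t=I_t\triangle O_t$. Lemma 2, applied from the leaves up, gives $U_\emptyset(a,b)\sim a$. We have $S_0=\{0\}$, and $S_{t+1}$ differs from $S_t$ in zero or two vertices. So Lemma 4 gives
$$\mathbf0\sim U_\emptyset(\mathbf0,\mathbf1)\sim U_{S_0}(\mathbf1,\mathbf0)\sim U_{S_1}(\mathbf1,\mathbf0)\sim\dots\sim U_{S_{2^n}}(\mathbf1,\mathbf0).$$
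Now go through $V$ and delete each vertex from $S_{2^n}$. A step changes the term only at a solution, and we mark it accordingly. We arrive at $U_\emptyset(\mathbf1,\mathbf0)\sim\mathbf1$. All this takes place within level $h=2nD$. The Appendix bounds the length and verifies the two algorithmic claims. ∎

## Computation of Equilibria with One Hidden Bit

We now connect the two previous sections. We lay the chain along a line and remove one level at a time, replacing the current curve by parallel curves, one for each argument. A program follows this process (Theorem 3), and the main results follow (Theorems 4 and 5).

Fix a large even constant $K$. Constants hidden in $O(\cdot)$ do not depend on $K$. Let $\delta_j=K^{j-h}$.

**Definition 5.** A *drawing of level $j$* is a finite union of disjoint simple directed paths and cycles in the grid $\delta_j\mathbb Z^2$. Each vertex carries a term of level at most $j$, and the two ends of each edge carry adjacent terms.

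Let $M$ be a drawing of level $j\ge1$, and measure lengths in units of $\delta_j$. For an edge $e$, let $n_e$ be its left unit normal. For a vertex $a$, let $\nu(a)$ be the sum of the distinct normals of its edges, and let $\lambda(a)$ be the label of its term at level $j$. Labels differ by at most 1 along an edge.

We extend these data to the points within $\frac1{10}$ of $M$. Near an edge $e=ab$, let $s$ be the affine function that is 0 at $a$, is 1 at $b$, and is constant in the direction $(1,1)$. We define three functions of $s$, linear on the intervals not mentioned.

- $\lambda$ equals $\lambda(a)$ for $s\le\frac13$ and $\lambda(b)$ for $s\ge\frac23$.
- $\chi$ is defined in the same way from the first coordinates of $a$ and $b$.
- $\nu$ equals $\nu(a)$ for $s\le\frac14$, $n_e$ for $\frac13\le s\le\frac23$, and $\nu(b)$ for $s\ge\frac34$.

A point within $\frac1{10}$ of two edges is within $\frac1{10}$ of their common vertex. There $s$ is within $\frac15$ of 0 or 1, so the definitions agree. All three functions are locally $O(1)$-Lipschitz. The *cable* of $M$ is
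$$M'=\{\,p+\zeta\nu(p)/K\ :\ p\in M,\ (\lambda(p),\zeta)\in Z\,\}.$$

**Example 1.** Consider an edge from $m_j(A,B,B)$ to $A$. Over its first half the cable has three parallel lines, which carry $A$, $B$, and $B$. The last two join at the midpoint, and only the first continues.

**Lemma 5.** *The cable $M'$ can be made a drawing of level $j-1$ whose terms are arguments of terms of $M$. Its part within $3\delta_{j-1}$ of any point is determined by the part of $M$ within $3\delta_j$ of that point and by the labels there.*

*Proof.* For $\zeta\in\{-1,0,1\}$, the points $p+\zeta\nu(p)/K$ form the rectilinear curve parallel to $M$ at signed distance $\zeta/K$. Call it sheet $\zeta$. The three sheets are disjoint.

By the shape of $Z$, the cable contains sheet $\zeta$ over the half-edges at a vertex exactly when the term there has an argument of index $\zeta$. The remaining points of the cable form segments of length $1/K$ over the midpoints of edges. Such a segment joins sheets $-1$ and $0$ if the labels are $0,1$. It joins sheets $0$ and $1$ if the labels are $0,-1$. As $K$ is even, all this lies in the finer grid. Orient the outer sheets like $M$ and the middle sheet in reverse.

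Give each vertex of sheet $\zeta$ the argument of index $\zeta$ of the term at the nearer end of its edge. At a midpoint, use the first end that has such an argument. By Definition 4, a sheet crossing a midpoint carries adjacent terms on the two sides, and two sheets that join carry equal terms.

The construction near a point uses only the edges passing within $\frac14$ of it and their neighboring edges. This gives the last claim. ∎

Let $M_h$ be the path from $(0,0)$ to $(T,0)$ with $\Phi^t$ at $(t,0)$, and let $M_{j-1}$ be the cable of $M_j$. These are drawings if all consecutive terms are adjacent.

Lemma 5 and Theorem 2 let us compute $M_j$ near a point $(x,y)$ in polynomial time. We compute a window of constant size at each level, and represent each term by its time $t$ and its indices. This procedure inspects only terms with $|t-x|\le3$. We run it on the actual chain, and return 0 if it meets neighboring labels that differ by 2.

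**Theorem 3.** *Given an instance of End-of-Line, one can compute in polynomial time a program and a rational $\beta>0$ such that a solution can be found in polynomial time from the value $x_0$ of any run with drift $\beta$.*

*Proof.* Put $\epsilon=K^{-6}$.

**The program.** We use the following functions.

- The function $\sigma$ equals $k$ on $[k-\frac1{10},k+\frac1{10}]$ for each integer $k$, and is linear in between.
- Near $M_j$ we set $\Lambda=\lambda-K^{-2}(x-\chi)$. Both $\Lambda$ and $\nu=(\nu_1,\nu_2)$ are 0 farther than $\frac1{10}$ from $M_j$.
- We set $\psi(s)=\min(s^2,9)/(4K)$.
- The *color* of $p$ is $-1$ or $1$ if the point of $\delta_0\mathbb Z^2$ nearest to $p$ is a vertex of $M_0$ carrying $\mathbf0$ or $\mathbf1$, respectively. If that point is not a vertex, the color is $-1$ for $x<T/2$ and $1$ otherwise.

Adding a Lipschitz function of $z/u$ to a coordinate means a write whose staircase samples that function at spacing $\epsilon$ on $[-3,3]$. The error is $O(\epsilon)$. The successive *units* $u$ are $\epsilon^{3h},\dots,\epsilon,1$.

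> **Algorithm 1.** For $j=h,\dots,1$, with lengths in units of $\delta_j$ and $\delta=\delta_j$ in Lemma 1:
>
> 1. Take the next unit $u$. Apply $\mathrm{Eval}(\sigma(x)-x,u)$. Add $z/u$, clipped to $[-\frac1{10},\frac1{10}]$, to $x$.
> 2. Take the next unit $u$ and do the same for $y$.
> 3. Take the next unit $u$. Apply $\mathrm{Eval}(\Lambda,u)$, $\mathrm{Branch}(u,K^{-2})$, and $\mathrm{Eval}(-\Lambda,u)$.
> 4. Put $u'=K^{-4}u$. For $i=1,2$: apply $\mathrm{Eval}(\nu_i,u')$; add $\psi(z/u')$ to coordinate $i$; apply $\mathrm{Eval}(-2\nu_i,u')$; add $-\psi(z/u')$ to coordinate $i$; apply $\mathrm{Eval}(\nu_i,u')$.
>
> Finally, apply $\mathrm{Eval}(\text{color},1)$ with $\delta=\delta_0$.

Let $\beta=\epsilon^{3h+1}/m$, where $m$ is the number of instructions. Between two changes of unit, $z$ changes by $O(u)$. So whenever a new unit $u$ is taken, $z-z_0=O(\epsilon u)$.

**Localization.** Whatever $z$ is, iteration $j$ moves $p$ by at most $\delta_j(\frac1{10}+O(1/K))$. Every Eval therefore starts within $\frac15$ of $(x_0,0)$. The function values on which the guarantees of Lemma 1 rely depend only on terms $\Phi^t$ with $|t-x_0|\le4$.

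We test the steps between these terms using Theorem 2. If we find a solution, we are done. Otherwise, replace each term outside this window by the nearest one inside it. This changes none of those function values, and now $M_h,\dots,M_0$ are drawings. We derive a contradiction.

**The case $z_0\ne0$.** If $z_0<0$, then $x_0=0$ and all terms are now $\mathbf0$. The color is $-1$ near $p$, so $z_m=z_0-1+O(\epsilon)<0$. Likewise $z_0>0$ gives $z_m>0$. Both contradict $z_m=0$.

**The case $z_0=0$.** We claim that $p$ is within $\delta_j/10$ of $M_j$ when iteration $j$ starts, and within $\delta_0/10$ of $M_0$ at the end. This is true for $j=h$. Assume it for $j$, and use units of $\delta_j$.

The map $(x,y)\mapsto(\sigma(x),\sigma(y))$ sends the $\frac1{10}$-neighborhood of each edge into that edge. So after steps 1 and 2, the point $p$ is within $O(\epsilon)$ of some $\hat p\in M_j$. Steps 3 and 4 move it by only $O(1/K)$.

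In step 3, the first Eval gives $z/u=\Lambda(p)+O(\epsilon)=\lambda(\hat p)+O(K^{-2})$. Let $\zeta$ be the number chosen by the branch. There is $\tilde p\in M_j$ within $O(K^{-2})$ of $\hat p$ with $(\lambda(\tilde p),\zeta)\in Z$. Indeed, the set $\{\lambda:(\lambda,\zeta)\in Z\}$ is a closed interval whose finite endpoints are $\pm\frac12$. If $\lambda(\hat p)$ lies outside it, then it is within $O(K^{-2})$ of an endpoint. In that case $\hat p$ is near the midpoint of an edge along which $\lambda$ crosses this endpoint with slope $\pm3$.

The functions $\lambda$ and $\chi$ are constant in the direction $(1,1)$. After the second Eval we therefore have
$$z/u=\Lambda(p)-\Lambda\big(p+K^{-2}\zeta(1,1)\big)+O(\epsilon)=K^{-4}\zeta+O(\epsilon).$$
That is, $z/u'=\zeta+O(K^{-2})$: the choice made by the branch is now stored in $z$.

Throughout step 4, $\nu(p)=\nu(\tilde p)+O(1/K)$. The two writes to coordinate $i$ see $z/u'=\zeta\pm\nu_i(\tilde p)+O(1/K)$, and the third Eval restores $z/u'=\zeta+O(1/K)$. The net displacement of that coordinate is
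$$\frac{(\zeta+\nu_i)^2-(\zeta-\nu_i)^2}{4K}+O(K^{-2})=\frac{\zeta\nu_i(\tilde p)}K+O(K^{-2}).$$
So $p$ ends within $O(K^{-2})$ of $\tilde p+\zeta\nu(\tilde p)/K\in M_{j-1}$. For large $K$ this distance is below $1/(10K)$, which proves the claim.

At the end, $p$ is within $\delta_0/10$ of an edge of $M_0$. Its two ends carry adjacent constants, which are equal. The color is thus constant within $\epsilon\delta_0$ of $p$, and $|z_m|=1+O(\epsilon)$. This contradicts $z_m=0$. ∎

**Theorem 4.** *Finding an NE of a two-player game with one hidden bit is PPAD-complete. This holds even if every nonterminal node has two children, every chance move is a fair coin, every payoff is 0 or 1, and player 2 moves at most once on each play.*

*Proof.* Membership holds for all two-player games with perfect recall. Hardness follows from Theorems 1 and 3, because $x_0$ is the value of $G_0$ in state 0.

It remains to restrict the payoffs. By a positive affine change for each player, all payoffs become dyadic numbers in $[0,1)$ with polynomially many digits. Replace each leaf by a sequence of fair coins that stops at the $i$-th coin with probability $2^{-i}$. Stopping there pays each player the $i$-th binary digit of the original payoff, and passing all coins pays 0. Expected payoffs are unchanged. ∎

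In these games, revealing the first coin to player 2 leaves a game of perfect information. A third type lets us dispense with movers that depend on the state.

**Theorem 5.** *Finding an NE of a signaling game with three hidden states is PPAD-complete, even if player 2 moves at most once on each play, between two actions.*

Both theorems extend to any larger fixed number of states, by adding states in which all payoffs are zero.

**Corollary 1.** *For the games of Theorems 4 and 5, finding each of the following is PPAD-complete:*

1. *a sequential, quasi-perfect, extensive-form perfect, or normal-form proper equilibrium;*
2. *an $\varepsilon$-NE, with $\varepsilon$ written in binary.*

*Moreover, finding an NE of a signaling game with two hidden states is PPAD-hard under execution uncertainty. This means that each action $a$ must be played with probability at least a given $l(a)>0$, where these bounds sum to less than 1 at each information set.*

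## Conclusion and Future Work

The tractability of games of perfect information does not survive a single hidden bit, unless PPAD ⊆ FP. In particular, no algorithm for exact Nash equilibria or their refinements is then polynomial for each fixed size of the public states. We obtained this by showing that the equilibrium conditions of such games run register programs, and that End-of-Line reduces to Mal'tsev cancellations of polynomial depth.

The reduction relies on exponentially small differences, and says nothing about inverse-polynomial approximations. It also leaves open the case of signaling games with two types and no execution uncertainty, and that of reputation games with one strategic type and one behavioral type.

## Appendix: Omitted Proofs

### Proof of Lemma 1

The list consists of $1/\epsilon$ *votes*, indexed by $k=0,\dots,1/\epsilon-1$. Vote $k$ uses the coordinates
$$X=\frac{x+2}{\epsilon\delta}+k\epsilon,\qquad Y=\frac{y+2}{\epsilon\delta}+k\epsilon.$$
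A shear in these coordinates is a shear in $(x,y)$. Call the vote *good* if the fractional parts of $X$ and $Y$ are at most $1-\epsilon$. At most two votes are not good.

**Stacks.** Regard the integer parts of $X$ and $Y$ as stacks of bits of known lengths, with the most significant bit on top. In a good vote, a Boolean function of the top two bits of $X$ is constant on each of four intervals separated by gaps of length $\epsilon$. So it agrees with a continuous piecewise linear function of $X$. One shear can therefore push this bit onto $Y$, by adding it with the next power of two as coefficient.

Likewise, one shear pops the top bit of $X$ if that bit is one of the top two bits of $Y$. The same holds with the stacks exchanged. Fractional parts never change.

A push followed by a pop moves one bit between the stacks. Two pushes followed by two pops move two bits in either order. We can thus permute all bits, and append the NAND of any two. Hence polynomially many shears evaluate any given Boolean circuit and leave its output on top of $X$.

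**Votes.** Let $q_k$ be the point whose coordinates $X,Y$ are the original integer parts. It is within $\epsilon\delta$ of $p$. Use a circuit that outputs 0 if $F(q_k)\ge-2+4\epsilon k$ and 1 otherwise. Then apply a read with $\mu=2\epsilon u$, whose threshold lies in the gap between top bit 0 and top bit 1. Finally, apply the inverse shears in reverse order. This restores $p$ exactly, whether or not the vote is good.

The reads add at most $2u$ in absolute value. If all $F(q_k)$ lie in $[f_-,f_+]$, the number of reads that add $\mu$ lies between $(f_-+2)/(4\epsilon)-O(1)$ and $(f_++2)/(4\epsilon)+O(1)$. All other reads, except at most two, add $-\mu$. The total is $uf$ with $f_--O(\epsilon)\le f\le f_++O(\epsilon)$. ∎

### Algorithmic claims of Theorem 2

**Finding a step.** The chain is produced by the recursive procedures in the proofs of Lemmas 2–4 and Theorem 2. A call is specified by a constant number of integers, of sets of vertices with polynomial-time membership tests, and of terms and contexts. It lists at most $2^{O(n)}$ items. Each item is a single step or a further call, traversed forward or backward inside a context. The $i$-th item can be computed directly from $i$, and the recursion has depth $O(n)$.

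Using steps that change nothing, pad all lists to the same length and all branches to the same depth. Add ten such steps at each end. Then $T=2^{O(n^2)}$, and the digits of $t$ select the branch that contains step $t$. The only steps that may fail to be adjacent are the replacements of one leaf $v$, in the proofs of Lemma 2 and Theorem 2. For these we output $v$. This proves the second claim.

**Reading a term.** Each call on the branch defines a constant number of new terms and contexts. Each is given by a formula of constant size in the earlier ones and in the families $\Sigma,Q,P,W,g,X,U$. These families have recursive definitions of constant size and depth $O(n)$. So $\Phi^t$ is described by nested definitions of depth $O(n)$.

Each defined object has an interval of levels $(\ell,r]$: its arguments have level at most $\ell$, and its result has level at most $r$. An object with an empty interval just returns one of its arguments, and we remove it.

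To follow the indices, we descend from level $h$ and keep arguments as pointers. At level $j$ we unfold only the object at the head, and only while $j$ lies in its interval. Its arguments have smaller level and are not opened yet. Each unfolding moves to an earlier definition, so $O(n)$ unfoldings reveal the label at level $j$ and the next argument. The total time is polynomial. ∎

### Proof of Theorem 5

It suffices to prove Theorem 1 for signaling games with three states. Values are now triples $(x,y,w)$. A staircase can be built on the ratio of any two weights, by paying player 2 nothing in the remaining state. Sums, writes, and $G_0$ are as before, with payoff 0 for type 2.

We maintain two invariants at the gadgets $G_i$. First, $w=0$. Second, $r_2/r_1$ is a prescribed integer $s\ge2$, which drops by one below each fork. We use at most two forks per instruction, take the prior proportional to $(1,1,2m+2)$, and halve $\gamma_i$ at each fork.

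**Forks.** All three types choose between $G+R$ and $S=S_0+S_1$, defined as follows.

- $R$ is a staircase in $r_2/r_1$ with threshold $s-1$ and points $\Omega\mathbf d,-\Omega\mathbf d$, for a direction $\mathbf d=(d_0,d_1,1)$.
- For $\theta\in\{0,1\}$, $S_\theta$ is a staircase in $(s+1)r_\theta/r_2$ with thresholds within $2\gamma$ of 1. Along it, the value of type $\theta$ decreases from $\Omega'$ to $-\Omega'$. The value of type $1-\theta$ is 0, and that of type 2 is a bounded function $\varphi_\theta$ of the value of type $\theta$.

We take $\Omega$ larger than $\max|\varphi_0|+\max|\varphi_1|$ plus the largest absolute payoff in $G$. We take $\Omega'$ larger than all absolute payoffs in $G+R$.

Let the fork have weights $(\rho,1,s)$ with $|\rho-1|\le\gamma m$, and let $(t_0,t_1,t_2)$ be the weights sent to $S$. We show that every type uses both children.

First, $t_2>0$. Otherwise, a type $\theta\in\{0,1\}$ with $t_\theta>0$ would get $-\Omega'$, so nobody enters $S$. Then $R$ sees the ratio $s$ and pays type 2 the amount $-\Omega$. Type 2 would prefer $S$, a contradiction.

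Second, put $a_\theta=(s+1)t_\theta/t_2$. It cannot exceed the last threshold of $S_\theta$, since type $\theta$ would then enter $S$ and get $-\Omega'$. Hence $t_\theta\le(1+2\gamma)s/(s+1)$, which is less than the whole weight of type $\theta$ when $\gamma m^2$ is small. So type $\theta$ uses $G+R$. Consequently $a_\theta$ is not below the first threshold, where $S$ pays $\Omega'$. In particular $t_\theta>0$.

Third, the ratio $r_2/r_1$ at $G+R$ equals $s-1$. If it were smaller, type 2 would avoid $S$, contrary to $t_2>0$. If it were larger, type 2 would avoid $G+R$, making the ratio 0.

By (O1), both children have the same value. Thus, for some real $\omega$,
$$(x,y,w)=(x_G,y_G,w_G)+\omega\mathbf d,\qquad w=\varphi_0(x)+\varphi_1(y).$$
The equation $s-t_2=(s-1)(1-t_1)$ gives
$$t_1=\Big(\frac{s+1}{a_1}-(s-1)\Big)^{-1},\qquad \rho=t_1\frac{a_0}{a_1}+(1-t_1)\rho_G.$$
If $a_1=1$, then $t_1=\frac12$ and $\rho=\frac12(a_0+\rho_G)$, as in (1).

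**Instructions.** Call $S_\theta$ *plain* if it has the single threshold 1 and $\varphi_\theta=0$.

- For a read, take $\mathbf d=(0,0,1)$, $S_1$ plain, and $S_0$ as in Theorem 1, with $\varphi_0=0$. This performs the read exactly and leaves $w=0$. Branches are built from this fork as before.
- For a shear of $y$ by $\varphi(x)$, take $\mathbf d=(0,1,1)$, $S_1$ plain, and $\varphi_0=\varphi$. As $w_G=0$, we get $\omega=\varphi(x)$, which is the required shear.
- For a shear of $x$ by $\varphi(y)$, take $\mathbf d=(1,0,1)$, $S_0$ plain, and $\varphi_1=\varphi$.

After each shear, a fork with $\mathbf d=(0,0,1)$ and two plain staircases resets $w$ to 0 and leaves $p$ and $z$ unchanged.

If the thresholds of a shear are within $\vartheta$ of 1, then $\rho_G-1=2(\rho-1)+O(s\vartheta)$. Taking $\vartheta$ to be a small constant times $\beta\gamma_m/m$ keeps the drift below $\beta$. The induction down the tree is the same as in Theorem 1. ∎

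### Proof of Corollary 1

Each refinement in the first item is an NE, so hardness carries over. Membership follows from the results cited in the Introduction.

For the second item, membership is clear, and we round an $\varepsilon$-NE to an exact one. In the sequence form, let $r_i$ be the realization plans, $v_i$ the dual variables of the best-response programs, and $s_i=F_i^\top v_i-U_ir_{-i}$ their slacks. An $\varepsilon$-NE, together with optimal duals, is a point of the polyhedron
$$F_ir_i=f_i,\qquad r_i\ge0,\qquad s_i\ge0\qquad(i=1,2)$$
with $r_i^\top s_i\le\varepsilon$. From each complementary pair choose a variable that is at most $\sqrt\varepsilon$, and minimize the sum of the chosen variables over the polyhedron. The optimum of this linear program is either 0 or at least $2^{-\mathrm{poly}}$. For a suitable $\varepsilon$ of polynomial length it must be 0, and an optimal point is an exact NE.

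For the last statement, take a game from Theorem 4 with $N$ nodes, and give every fork to player 1 in both states. Where he replaces a coin, set $l(a)=\frac12-\gamma$ for both actions. Set $l(a)=\gamma$ for all other actions. This is a signaling game with two states. Every probability at a former coin is within $\gamma$ of $\frac12$, and every strategy of the original game is within $\gamma$, at each node, of a permitted one. An NE of the new game therefore gives an $O(N\gamma)$-NE of the original game. For exponentially small $\gamma$, the second item applies. ∎
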